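\documentclass[envcountsame,oribibl]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\fast}{\textsc{FAST}}
\newcommand{\betTour}{\textsc{BetweennessTour}}
\newcommand{\Rank}{\textsc{Rank}}

\begin{document}

\title{Simpler Algorithms for Feedback Arc Set Tournament, Kemeny Rank
Aggregation and Betweenness Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Karpinski and Schudy showed that weighted feedback arc set tournament, and
with it Kemeny rank aggregation, can be solved in time
$2^{O(\sqrt{OPT})}+n^{O(1)}$, or in time $OPT^{O(\sqrt{OPT})}+n^{O(1)}$ and
polynomial space. Here $n$ is the number of vertices and $OPT$ is the optimal
cost. We prove both bounds with one short algorithm, which achieves the faster
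runtime and polynomial space together. It counts small cuts, as Fomin and
Pilipczuk do. The simplification comes from an exchange argument showing that
every tournament has few small cuts, however far from acyclic it is. The proof
is self-contained and uses no kernel, approximation algorithm, flow computation
or partition asymptotics. The same count gives a deterministic
$2^{O(\sqrt{OPT/n})}n^{O(1)}$ time algorithm for betweenness tournament.
\end{abstract}

%%%%%%
\section{Introduction}

Imagine that a tasting panel has compared every two of $n$ wines and that you
must print a single list, best wine first. The verdicts may well contain
cycles, so you settle for a list that overrules as few of them as possible.
This is the \emph{feedback arc set} problem on tournaments (\fast), which is
NP-hard \cite{ACN,Alon,CTY}. If the panel splits its votes we get
\emph{weighted \fast}. Each pair of vertices $u,v$ then carries weights
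$w_{uv},w_{vu}\ge0$ with $w_{uv}+w_{vu}=1$, and ranking $u$ ahead of $v$ costs
$w_{vu}$. The parameter of interest is the least total cost $OPT$.

Alon, Lokshtanov and Saurabh \cite{ALS} gave the first algorithm for \fast{}
that is subexponential in $OPT$, with runtime $OPT^{O(\sqrt{OPT})}+n^{O(1)}$.
Karpinski and Schudy \cite{KS} reached $2^{O(\sqrt{OPT})}+n^{O(1)}$ for
weighted \fast, as did Feige \cite{Feige} independently for the unweighted
problem. The main theorem of \cite{KS} has a second part: polynomial space is
possible in time $OPT^{O(\sqrt{OPT})}+n^{O(1)}$. We give a short proof of the
following statement, which implies both parts.

\begin{theorem}\label{thm:fast}
Weighted \fast{} can be solved by a deterministic algorithm that uses
$2^{O(\sqrt{OPT})}+n^{O(1)}$ time and $n^{O(1)}$ space.
\end{theorem}

Under the exponential time hypothesis the exponent cannot be lowered to
$o(\sqrt{OPT})$ \cite{KS}. We do not revisit that lower bound.

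The proof in \cite{KS} computes a kernel and a constant-factor approximation,
and then bounds how far each vertex can be from its approximate position. The
simplest earlier proof of the time bound that we know of, and the work closest
to ours, is by Fomin and Pilipczuk \cite{FP}. They list the \emph{$k$-cuts},
the vertex sets entered by at most $k$ arcs, using a maximum flow computation
at each step. They bound the number of $k$-cuts, assuming $OPT\le k$, by the
Hardy--Ramanujan estimate for partition numbers, and give up if the bound is
exceeded. Finally they find a shortest path through the $k$-cuts. All the cuts
are stored, so this does not give the polynomial space part.

We take from \cite{FP} the $k$-cuts, their link with partitions and the
shortest path formulation. What we add is a bound on the number of $k$-cuts
that needs \emph{no assumption on $OPT$} (Lemma~\ref{lem:cuts}). Since it holds
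in every subinstance, plain backtracking lists the cuts, with no flows and no
test for giving up. For the same reason we can recurse on subinstances with
half the budget, which gives polynomial space without a kernel. The partition
asymptotics are replaced by a textbook generating function estimate. Divide and
conquer over subsets, finished off by dynamic programming, goes back to
Gurevich and Shelah \cite{GS} (see also \cite{BFKKT}), and the variant in
\cite{KS} also uses divide and conquer. We halve the cost rather than the
number of vertices.

\medskip

In \emph{Kemeny rank aggregation} each voter ranks $n$ candidates, and we seek
a ranking that minimizes the average number of pairs on which it disagrees with
a voter. This is weighted \fast{} with $w_{uv}$ equal to the fraction of voters
who put $u$ ahead of $v$.

\begin{corollary}
Once these fractions are tallied, Kemeny rank aggregation can be solved
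deterministically in $2^{O(\sqrt{OPT})}+n^{O(1)}$ time and $n^{O(1)}$ space,
where $OPT$ is the optimal average.
\end{corollary}

\medskip

An instance of \betTour{} designates one vertex in every triple of vertices. A
ranking \emph{violates} a triple if it does not put the designated vertex in
the middle, and its cost is the number of triples it violates. Karpinski and
Schudy \cite{KS} obtain the bound below with a randomized algorithm, relying on
the analysis of their approximation scheme \cite{KSptas}. Counting cuts removes
the need for both the scheme and the randomness.

\begin{theorem}\label{thm:bet}
\betTour{} can be solved by a deterministic algorithm that uses
$2^{O(\sqrt{OPT/n})}\cdot n^{O(1)}$ time and space.
\end{theorem}

\medskip

Section~\ref{sec:fast} proves Theorem~\ref{thm:fast}, with the algorithm in
Section~\ref{sec:fastAlg} and its analysis in Section~\ref{sec:fastAnalysis}.
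Section~\ref{sec:bet} does the same for Theorem~\ref{thm:bet}.

%%%%%%
\section{Feedback arc set tournament}\label{sec:fast}

\subsection{Algorithm}\label{sec:fastAlg}

The algorithm rests on three facts. First, every prefix of a ranking of cost at
most $k$ is a $k$-cut, and there are only $2^{O(\sqrt k)}n$ of those. Second,
if $k\le(\log_2 n)^2$ this number is polynomial, so we can afford to store them
all. Third, if $k$ is larger we can guess a $k$-cut and a vertex that split the
optimal ranking into two parts of cost at most $k/2$ each.

Let $V$ be the vertex set and $n=|V|\ge2$. Arithmetic operations on weights
count as single steps. A \emph{ranking} $\pi$ of $U\subseteq V$ is a sequence
containing each vertex of $U$ once. Its cost $C(\pi)$ is the sum of $w_{vu}$
over the pairs with $u$ before $v$ in $\pi$, and $OPT(U)$ is the least cost of
a ranking of $U$. We write $\alpha\cdot\beta$ for concatenation.

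A set $S\subseteq U$ is a \emph{$k$-cut of $U$} if
\[
\sum_{u\in U\sm S}\ \sum_{v\in S} w_{uv}\le k .
\]
A ranking that starts with the vertices of $S$ pays every term of this sum.
Hence \emph{the prefixes of a ranking of cost at most $k$ are $k$-cuts}.

Let $G(U,k)$ be the digraph on the $k$-cuts of $U$ that has an arc of length
$\sum_{u\in S}w_{vu}$ from $S$ to $S\cup\set{v}$ whenever $v\notin S$ and both
sets are $k$-cuts. A path from $\emptyset$ to $U$ adds the vertices one at a
time. Such paths are exactly the rankings whose prefixes are all $k$-cuts, and
the length of a path is the cost of its ranking. To find a shortest one we
explore outward from $\emptyset$ in order of set size, which takes $n^{O(1)}$
time and space per $k$-cut.

We run Algorithm~\ref{alg:fast} as $\Rank(V,k)$ for $k=1,2,4,\dots$ and output
the first result that has cost at most $k$.

\begin{algorithm}[t]
Input: A set $U\subseteq V$ and a budget $k>0$.
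\begin{algorithmic}[1]
\IF{$U=\emptyset$ or $k\le(\log_2 n)^2$}
\STATE Return the ranking given by a shortest path from $\emptyset$ to $U$ in
$G(U,k)$, or any ranking of $U$ if there is no path. \label{line:path}
\ELSE
\STATE Go through the $k$-cuts $A$ of $U$ (Lemma~\ref{lem:list}) and the
vertices $v\in U\sm A$, and return the cheapest of the rankings
$\Rank(A,k/2)\cdot v\cdot\Rank(U\sm(A\cup\set{v}),k/2)$. \label{line:split}
\ENDIF
\end{algorithmic}
\caption{$\Rank(U,k)$. It always returns a ranking of $U$, and the ranking is
optimal if $OPT(U)\le k$. In every call $n$ denotes $|V|$.}
\label{alg:fast}
\end{algorithm}

\subsection{Analysis}\label{sec:fastAnalysis}

Given a ranking of $U$, an \emph{inversion} of $S\subseteq U$ is a pair $(u,v)$
with $u\in U\sm S$, $v\in S$ and $u$ before $v$. Let $\inv(S)$ be the number of
inversions. Up to constants, the first lemma is the count of cuts in a
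transitive tournament from \cite{FP}. We prove it directly.

\begin{lemma}\label{lem:count}
For any ranking of $U\subseteq V$ and any $M>0$, at most $(n+1)e^{\sqrt{8M}}$
sets $S\subseteq U$ have $\inv(S)\le M$.
\end{lemma}

\begin{proof}
Name the vertices $1,2,\dots,|U|$ in ranked order, and fix one of the at most
$n+1$ possible sizes $s=|S|$. Then $S$ is determined by its symmetric
difference $D$ with $\set{1,\dots,s}$. The $j$th smallest element $i$ of $S$ is
in $i-j$ inversions, and $D$ has equally many elements on the two sides of
$s+\frac12$. So
\[
\inv(S)=\sum_{i\in S}i-\sum_{j=1}^{s}j=\sum_{i\in D}\left|i-s-\tfrac12\right| .
\]
Each distance $\frac12,\frac32,\dots$ is attained by two integers $i$. For any
$t>0$, the number of sets of size $s$ with $\inv(S)\le M$ is therefore at most
\[
\sum_{|S|=s}e^{t(M-\inv(S))}
\le e^{tM}\prod_{j\ge0}\left(1+e^{-t(j+1/2)}\right)^2
\le e^{tM+2/t},
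\]
using $1+x\le e^x$ and
$\sum_{j\ge0}e^{-t(j+1/2)}=1/(e^{t/2}-e^{-t/2})\le1/t$. Take $t=\sqrt{2/M}$.
\qed
\end{proof}

The next lemma is the key step. Feige \cite{Feige} and Karpinski and Schudy
\cite{KS} use the fact that moving one vertex cannot improve an optimal
ranking. We move a whole set.

\begin{lemma}\label{lem:cuts}
For every $k>0$, every $U\subseteq V$ has at most $(n+1)e^{4\sqrt k}$ $k$-cuts.
\end{lemma}

\begin{proof}
Fix an optimal ranking of $U$, and let $I$ be the set of inversions of a
$k$-cut $S$. Move $S$ to the front, keeping the order within $S$ and within
$U\sm S$. This reverses exactly the pairs $(u,v)\in I$, each of which now costs
$w_{uv}$ instead of $w_{vu}$. The cost cannot drop, so
\[
\inv(S)=\sum_{(u,v)\in I}(w_{uv}+w_{vu})\le2\sum_{(u,v)\in I}w_{uv}\le2k .
\]
Apply Lemma~\ref{lem:count} with $M=2k$.
\qed
\end{proof}

If space is of no concern the proof can stop here: executing
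line~\ref{line:path} for every $k$ already gives the runtime of
Theorem~\ref{thm:fast}. The next two lemmas serve the space bound.

\begin{lemma}\label{lem:list}
The $k$-cuts of $U$ can be listed in $e^{4\sqrt k}n^{O(1)}$ time and $n^{O(1)}$
space.
\end{lemma}

\begin{proof}
Take the vertices in a fixed order and branch, depth first, on whether each one
joins $S$. Abandon a branch as soon as $S$ is not a $k$-cut of the set $W$ of
vertices decided so far. Weights are nonnegative, so no $k$-cut of $U$ is lost.
By Lemma~\ref{lem:cuts} applied to $W$, at most $(n+1)e^{4\sqrt k}$ branches
survive at each depth.
\qed
\end{proof}

\begin{lemma}\label{lem:correct}
If $OPT(U)\le k$ then $\Rank(U,k)$ returns an optimal ranking of $U$.
\end{lemma}

\begin{proof}
Let $\pi^*$ be an optimal ranking of $U$. Its prefixes are $k$-cuts, so it is a
path in $G(U,k)$ and line~\ref{line:path} is correct.

For line~\ref{line:split} we use induction on the depth of the recursion. Write
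$\pi^*=\alpha\cdot v\cdot\beta$, where $\alpha$ is the longest proper prefix of
cost at most $k/2$. Either $\beta$ is empty or $C(\alpha\cdot v)>k/2$, and in
both cases $C(\beta)\le k/2$. The vertices of $\alpha$ form a $k$-cut $A$, so
the pair $A,v$ is tried. By induction the two recursive calls return rankings
that cost no more than $\alpha$ and $\beta$ respectively. Substituting them
into $\pi^*$ leaves the order of all other pairs unchanged, so the result is
optimal.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fast}]
If $\Rank(V,k)$ returns a ranking of cost at most $k$ then $OPT\le k$, so that
ranking is optimal by Lemma~\ref{lem:correct}. By the same lemma the doubling
stops once $k\ge OPT$. Thus $k\le\max(1,2\,OPT)\le n^2$ throughout, and both the
number of rounds and the depth of the recursion are $O(\log n)$.

Let $T(k)\ge1$ be the largest runtime of $\Rank(U,k)$ over all $U\subseteq V$.
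If $k\le(\log_2n)^2$ then there are $n^{O(1)}$ $k$-cuts by
Lemma~\ref{lem:cuts}, so line~\ref{line:path} takes $n^{O(1)}$ time and space.
Otherwise $n<2^{\sqrt k}$, so factors polynomial in $n$ are $2^{O(\sqrt k)}$.
Lemmas~\ref{lem:cuts} and~\ref{lem:list} then give
$T(k)\le2^{c\sqrt k}\,T(k/2)$ for an absolute constant $c$. Hence
\[
T(k)\le2^{c\left(\sqrt k+\sqrt{k/2}+\sqrt{k/4}+\cdots\right)}n^{O(1)}
\le2^{4c\sqrt k}\,n^{O(1)} .
\]
The total runtime is $2^{O(\sqrt{OPT})}n^{O(1)}$, which is
$2^{O(\sqrt{OPT})}+n^{O(1)}$ because $ab\le a^2+b^2$.

Each level of the recursion stores the state of one depth-first search and
$O(1)$ rankings, and only one execution of line~\ref{line:path} is active at a
time. So the space is $n^{O(1)}$.
\qed
\end{proof}

\medskip

Lemma~\ref{lem:cuts} also answers a question of Fomin and Pilipczuk \cite{FP}
about semi-complete digraphs, in which each pair of vertices is joined by one
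or both arcs. They bounded the number of $k$-cuts by $2^{O(\sqrt{k\log k})}n$
when the cutwidth is at most $k$, and asked whether the logarithm can be
removed. It can, whatever the cutwidth: deleting one arc from each 2-cycle
leaves a tournament in which every $k$-cut is still a $k$-cut. With this bound
their algorithm for cutwidth runs in time $2^{O(\sqrt k)}n^{O(1)}$, matching
the conditional lower bound of Barbero, Paul and Pilipczuk \cite{BPP}.

%%%%%%
\section{Betweenness tournament}\label{sec:bet}

\subsection{Algorithm}\label{sec:betAlg}

Only the cuts and the arc lengths change. A set $S\subseteq V$ \emph{isolates}
a triple if the designated vertex is on one side of the partition $(S,V\sm S)$
and the other two vertices are on the other side. In this section a
\emph{$k$-cut} is a set that isolates at most $k$ triples. A ranking violates
every triple that one of its prefixes isolates, so again the prefixes of a
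ranking of cost at most $k$ are $k$-cuts.

Let $H(k)$ be the digraph on the $k$-cuts with an arc from $S$ to
$S\cup\set{v}$ whenever $v\notin S$ and both sets are $k$-cuts. The length of
this arc is the number of pairs $u\in S$, $u'\in V\sm(S\cup\set{v})$ such that
$v$ is not the designated vertex of $\set{u,v,u'}$. Along a path from
$\emptyset$ to $V$ each violated triple is charged once, when its middle vertex
is added. So the length of the path is the cost of its ranking.

For $k=1,2,4,\dots$ we look for a shortest path from $\emptyset$ to $V$ in
$H(k)$, exploring outward from $\emptyset$ as before. We output the first such
path that has length at most $k$.

\subsection{Analysis}\label{sec:betAnalysis}

\begin{lemma}\label{lem:betCuts}
For every $k>0$ there are at most $2(n+1)^3e^{12\sqrt{(k+OPT)/n}}$ $k$-cuts.
\end{lemma}

\begin{proof}
The complement of a $k$-cut is a $k$-cut, so at the price of a factor 2 we
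count only those $S$ with $|V\sm S|\ge n/2$. Fix an optimal ranking $\pi^*$.
For $v\in S$ let $\ell(v)$ and $r(v)$ be the numbers of vertices of $V\sm S$
before and after $v$ in $\pi^*$.

There are $\sum_{v\in S}\ell(v)r(v)$ triples whose middle vertex in $\pi^*$ is
in $S$ and whose outer vertices are not. Such a triple is isolated by $S$ if
its middle vertex is the designated one, and is violated by $\pi^*$ otherwise.
So there are at most $k+OPT$ of them. Since $\max(\ell(v),r(v))\ge n/4$,
\[
\sum_{v\in S}\min(\ell(v),r(v))\le M,\qquad\text{where } M=4(k+OPT)/n .
\]

The difference $\ell-r$ is nondecreasing along $\pi^*$. We can therefore split
$\pi^*$ into a prefix $P$ and a suffix $Q$ so that the minimum is $\ell(v)$ on
$S\cap P$ and $r(v)$ on $S\cap Q$. Then $S\cap P$ has at most $M$ inversions in
$P$, and $S\cap Q$ has at most $M$ inversions in the reverse of $Q$. There are
$n+1$ choices for the split, and by Lemma~\ref{lem:count} at most
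$(n+1)e^{\sqrt{8M}}$ choices for each of the two parts of $S$. Finally
$2\sqrt{8M}\le12\sqrt{(k+OPT)/n}$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:bet}]
If $k<OPT$ then $H(k)$ has no path from $\emptyset$ to $V$ of length at most
$k$. If $k\ge OPT$ then every optimal ranking is such a path. So the algorithm
outputs an optimal ranking after $O(\log n)$ rounds, each with
$k\le\max(1,2\,OPT)$. By Lemma~\ref{lem:betCuts} each round takes
$2^{O(\sqrt{OPT/n})}n^{O(1)}$ time and space.
\qed
\end{proof}

%%%%%%
\begin{thebibliography}{99}

\bibitem{ACN}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: ranking and clustering.
\emph{J. ACM}, 55(5), 2008.

\bibitem{Alon}
N.~Alon.
Ranking tournaments.
\emph{SIAM J. Discrete Math.}, 20(1):137--142, 2006.

\bibitem{ALS}
N.~Alon, D.~Lokshtanov, and S.~Saurabh.
Fast FAST.
In \emph{ICALP}, pages 49--58, 2009.

\bibitem{BPP}
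F.~Barbero, C.~Paul, and M.~Pilipczuk.
Exploring the complexity of layout parameters in tournaments and semi-complete
digraphs.
In \emph{ICALP}, pages 70:1--70:13, 2017. arXiv:1706.00617.

\bibitem{BFKKT}
H.~L. Bodlaender, F.~V. Fomin, A.~M. C.~A. Koster, D.~Kratsch, and D.~M.
Thilikos.
A note on exact algorithms for vertex ordering problems on graphs.
\emph{Theory Comput. Syst.}, 50(3):420--432, 2012.

\bibitem{CTY}
P.~Charbit, S.~Thomass\'e, and A.~Yeo.
The minimum feedback arc set problem is NP-hard for tournaments.
\emph{Combin. Probab. Comput.}, 16(1):1--4, 2007.

\bibitem{Feige}
U.~Feige.
Faster FAST (feedback arc set in tournaments).
arXiv:0911.5094, 2009.

\bibitem{FP}
F.~V. Fomin and M.~Pilipczuk.
Subexponential parameterized algorithm for computing the cutwidth of a
semi-complete digraph.
In \emph{ESA}, pages 505--516, 2013. arXiv:1301.7314.

\bibitem{GS}
Y.~Gurevich and S.~Shelah.
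Expected computation time for Hamiltonian path problem.
\emph{SIAM J. Comput.}, 16(3):486--502, 1987.

\bibitem{KSptas}
M.~Karpinski and W.~Schudy.
Approximation schemes for the betweenness problem in tournaments and related
ranking problems.
arXiv:0911.2214, 2009.

\bibitem{KS}
M.~Karpinski and W.~Schudy.
Faster algorithms for feedback arc set tournament, Kemeny rank aggregation and
betweenness tournament.
In \emph{ISAAC}, 2010. arXiv:1006.4396.

\end{thebibliography}

\end{document}
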